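\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
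\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Br}{Br}

\title{Local root numbers of abelian varieties with isomorphic 2-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Maistret proved the $2$-parity conjecture for a product of two elliptic curves with isomorphic $2$-torsion, by means of a local identity whose error term was found by experiment. We prove such an identity for principally polarised abelian varieties of any dimension, over every local field of characteristic different from $2$ and for every reduction type. The error term is a Brauer class, obtained from an obstruction to deforming the $2$-torsion. For the curves $y^2=f(x)$ and $y^2=xf(x)$ we express it through two trace forms. This proves Green's local conjecture in every degree and removes its genericity assumptions.
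\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $A$ be an abelian variety over a number field $K$. Write $\rk_2(A/K)$ for its $2^\infty$-Selmer rank and $w_{A/K}=\prod_vw_{A/K_v}$ for its root number.

\begin{conjecture}[$2$-Parity conjecture]
$(-1)^{\rk_2(A/K)}=w_{A/K}$.
\end{conjecture}

Green and Maistret \cite[Theorem 1.3]{GM} prove this for $E_1\times E_2$ when $E_1,E_2$ are elliptic curves with $E_1[2]\cong E_2[2]$. They obtain it from a sharper statement that holds place by place \cite[Theorem 2.11]{GM}. That statement writes the product of the two local root numbers as a local Selmer term times a product of Hilbert symbols. They point out that such error terms lack a conceptual explanation, and in an appendix Green conjectures one for hyperelliptic curves of any genus.

Our main result extends the local statement to all dimensions and identifies the error term. The terminology is explained in \S\ref{ss:setup}.

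\begin{theorem}[Local Theorem]\label{thm:local}
Let $\K$ be a local field of characteristic $\ne2$. Let $A_1,A_2/\K$ be principally polarised abelian varieties with $A_1[2]\cong A_2[2]$ as symplectic Galois modules. Suppose that the Weil pairing on this module has a Galois invariant quadratic refinement. Then
\[
w_{A_1/\K}\,w_{A_2/\K}=\lambda(A_1,A_2)\cdot[\cH(A_1,A_2)].
\]
\end{theorem}

The sign $\lambda$ measures the relative position of the two Kummer images. The Brauer class $\cH$ is defined over any field of characteristic $\ne2$ and depends only on the $4$-torsion. An invariant refinement always exists for elliptic curves. A pair without one can be replaced by a pair that has one, with the same product of root numbers and the same distance between the Kummer images (Proposition \ref{prop:noQ}).

Now let $f\in\K[x]$ be separable and monic of degree $n$, with discriminant $\Delta_f$ and $f(0)\ne0$. Consider
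\[
C_1:y^2=f(x),\qquad C_2:y^2=xf(x),\qquad C:y^2=f(x^2).
\]
Put $J_i=\Jac C_i$. Pulling back divisors gives an isogeny $\phi:J_1\times J_2\to\Jac C$ with $\phi\phi^t=[2]$. All three curves have rational points, so the local term of \cite[Definition A.2]{GM} is
\[
\lambda_{f,\K}=(-1)^{\dim\ker\phi|_\K-\dim\coker\phi|_\K}.
\]
Let $\theta$ be the class of $x$ in $\K[x]/(f)$, and write $\Tr\la a\ra$ for the quadratic form $z\mapsto\Tr(az^2)$ on this algebra. Let $h\la a_1,\dots,a_n\ra=\prod_{i<j}(a_i,a_j)_\K$ be the Hasse invariant.

\begin{theorem}\label{thm:green}
For every local field $\K$ of characteristic $\neq 2$ and every such $f$,
\[
w_{J_1/\K}\,w_{J_2/\K}=\lambda_{f,\K}H_{f,\K},\qquad
H_{f,\K}:=h(\Tr\la1\ra)\,h(\Tr\la-\theta\ra)\,(-f(0),\Delta_f)_\K .
\]
Suppose that the Sturm sequence $P_0=f,\ P_1=f',\dots,P_n$ satisfies $\deg P_i=n-i$ and $P_i(0)\ne0$, and let $l_i$ be the leading coefficient of $P_i$. Then
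\begin{equation}\label{eq:sturm}
H_{f,\K}=\prod_{i=0}^{n-1}(-P_i(0),P_{i+1}(0))_\K\,(l_i,-l_{i+1})_\K .
\end{equation}
\end{theorem}

\begin{remark}
This proves \cite[Conjecture A.9]{GM}, and supplies the formula for degenerate Sturm sequences that is asked for there. The upper limit $\deg f-2$ printed in \cite[Definition A.7]{GM} has to be read as $\deg f-1$; otherwise the product does not give the quadratic and cubic error terms, as it is said to. For $f=x^2+ax+b$, the terms $i=0,1$ are the two symbols $(a,-b)$ and $(-2a,a^2-4b)$ of \cite{DD08}.
\end{remark}

Multiplying over all places gives the following. The case of dimension one is \cite[Theorem 1.3]{GM}.

\begin{theorem}\label{thm:global}
Let $K$ be a number field. The $2$-parity conjecture holds for $A_1\times A_2$ whenever $A_1,A_2/K$ satisfy the hypotheses of Theorem \ref{thm:local} over $K$. It also holds for $J_1\times J_2$, for every separable monic $f\in K[x]$ with $f(0)\ne0$.
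\end{theorem}

\subsection{Setup}\label{ss:setup}
We write $\chi$ for the $2$-adic cyclotomic character. For a local field $\K$, let $[\,\cdot\,]$ be the injection of $H^2(\K,\F_2)=\Br(\K)[2]$ into $\{\pm1\}$.

Let $A_1,A_2$ be principally polarised of dimension $g$ over a field $K$ of characteristic $\neq2$. Fix a symplectic identification $V=A_1[2]=A_2[2]$ of Galois modules, and an invariant quadratic form $Q:V\to\F_2$ whose polar form is the Weil pairing $\la\,,\ra$. Lift one symplectic basis of $V$ to both Tate modules. We get representations $\rho_1,\rho_2:G_K\to\mathrm{GSp}_{2g}(\Z_2)$ with multiplier $\chi$ and the same reduction $\bar\rho$. Define a cocycle $\xi:G_K\to\mathfrak{sp}(V)$ by
\[
\rho_2\equiv(1+2\xi)\rho_1\pmod4 .
\]
The Lie algebra $\mathfrak{sp}(V)$ is spanned by the maps $X_v=\la\cdot,v\ra v$. It has equivariant linear maps $X_v\mapsto v$ to $V$ and $\ell_Q:X_v\mapsto Q(v)$ to $\F_2$. If $Q(x)=\la\beta x,x\ra$, then $\ell_Q(X)=\tr(\beta X)$.

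\begin{definition}
Let $\mathrm{ob}\in H^2(K,\mathfrak{sp}(V))$ be the obstruction to lifting $(1+t\xi)\bar\rho$ from $\mathrm{Sp}_{2g}(\F_2[t]/t^2)$ to $\mathrm{Sp}_{2g}(\F_2[t]/t^3)$. We put
\[
\cH(A_1,A_2)=\ell_Q(\mathrm{ob})\in H^2(K,\F_2).
\]
We write $c\in H^1(K,V)$ for the image of $\xi$, so that $\la\xi(\sigma)x,x\ra=\la c(\sigma),x\ra$.
\end{definition}

These classes do not depend on the bases, since other lifts change $\xi$ by a coboundary. For subspaces of equal dimension put $d(\cL,\cL')=\dim\cL/(\cL\cap\cL')$.

\begin{definition}
Over a local field $\K$, let $\cL_i\subset H^1(\K,V)$ be the image of $A_i(\K)/2A_i(\K)$. We will see that $c=c_1+c_2$ with $c_i\in\cL_i$. We put
\[
\lambda(A_1,A_2)=(-1)^{d(\cL_1,\cL_2)}\,[c_1\cup c_2].
\]
This does not depend on the decomposition, because the $\cL_i$ are isotropic.
\end{definition}

\subsection{Approach}
The Lagrangians of a split quadratic space form two families, or orientations. We show that the root number of $A_i$ compares the orientation given by its Kummer image with the value at $\rho_i$ of a single function on the deformation space of $\bar\rho$. Computing that function modulo $4$ produces $\lambda$ and $\cH$.

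Away from residue characteristic $2$ the function is explicit. Over $2$-adic fields we construct it from $(\varphi,\Gamma)$-modules. Varying the Hodge filtration then reduces the comparison with root numbers to characters, and these are handled by a global argument. Finally, once the error term for $J_1\times J_2$ is known to be a Brauer class on the space of polynomials, we determine it from its residues.

\subsection{Overview}
Section \ref{s:comparison} contains the computation modulo $4$. Sections \ref{s:arch}, \ref{s:odd} and \ref{s:two} prove Theorem \ref{thm:local} over archimedean fields, in odd residue characteristic and over $2$-adic fields. Section \ref{s:hyp} proves Theorem \ref{thm:green}, and Section \ref{s:global} proves Theorem \ref{thm:global}.

\subsection{Related work}
Theorem \ref{thm:green} was known in characteristic $0$ for $n=2$ \cite{DD08,DD11} and $n=3$ \cite{GM}. The appendix of \cite{GM} reports it for archimedean fields and for some semistable quartics.

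The parity of $d(\cL_1,\cL_2)$ is the arithmetic local constant of Mazur and Rubin \cite{MR}. For congruences modulo an odd prime $p$, it has been compared with root numbers by Nekov\'a\v r \cite{Nek15} away from $p$, and in \cite{BKNO} in rank two over $\Q_p$. For quadratic twists, the corresponding statement is the Kramer--Tunnell formula; see \cite{DD11} for elliptic curves and \cite{Mor} for many hyperelliptic Jacobians.

Gehrunger \cite{Geh} uses a Brauer class to prove the local formula of Dokchitser--Maistret \cite{DM} for semistable curves of genus $2$ over $2$-adic fields. He also quotes a recent finiteness theorem for Shafarevich--Tate groups, due to OpenAI, which with \cite{DD11} gives the global conjecture for elliptic curves. We do not use that theorem.

The form in \S\ref{ss:fox} is a version of Turaev's intersection pairing \cite{Tur}. The construction in \S\ref{ss:basis} is modelled on the $\varepsilon$-isomorphisms of Kato and Nakamura \cite{Nak} and on Colmez's multiplicative convolution. Lemma \ref{lem:hmf} follows Nekov\'a\v r's method \cite{Nek09}. The use of quadratic forms in Section \ref{s:global} goes back to Poonen--Rains \cite{PR} and Klagsbrun--Mazur--Rubin \cite{KMR}.

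\section{Orientations and the local discrepancy}\label{s:comparison}

\subsection{Orientations}
Let $B$ be a non-degenerate symmetric form on a space of dimension $2n$ in characteristic $0$. An \emph{orientation} is an element of the top exterior power whose pairing with itself is $(-1)^n$. A Lagrangian $\Lambda$ defines the orientation
\[
o(\Lambda)=a_1\wedge a_1^*\wedge\dots\wedge a_n\wedge a_n^*,
\]
where $(a_i)$ is any basis of $\Lambda$ and $B(a_i,a_j^*)=\delta_{ij}$. One has
\begin{equation}\label{eq:or}
o(\Lambda')=(-1)^{d(\Lambda,\Lambda')}o(\Lambda).
\end{equation}
When the space has a given basis, we view $o(\Lambda)$ as a scalar.

For a split even unimodular lattice over $\Z_2$, the scheme of Lagrangians of $q(x)=B(x,x)/2$ is smooth with two components. So Lagrangians lift from $\F_2$, and the parity of $d(\Lambda,\Lambda')$ can be read off modulo $2$. A bar denotes reduction modulo $2$.

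\begin{lemma}\label{lem:lattice}
Let $B_1$ and $B_2=B_1+2\dot B$ be even unimodular forms on $\Z_2^{2n}$, with Lagrangian summands $\Lambda_1$ and $\Lambda_2$. Define $c\in\F_2^{2n}$ by $\dot B(x,x)\equiv\bar B(c,x)$. Let $a\in\F_2$ be the coefficient of $t^2$ in $\det(\bar B+t\dot B+t^2\ddot B)$, where $\ddot B$ is any symmetric matrix. Then $c=c_1+c_2$ with $c_i\in\bar\Lambda_i$, and
\[
o(\Lambda_1)/o(\Lambda_2)\equiv(-1)^{d(\bar\Lambda_1,\bar\Lambda_2)+\bar B(c_1,c_2)+a}\pmod4 .
\]
\end{lemma}

\begin{proof}
The choice of $\ddot B$ does not matter, since $\bar B^{-1}$ is alternating. We have $\bar q_2=\bar q_1+\bar B(c,\cdot)$. Hence $c$ is orthogonal to $\bar\Lambda_1\cap\bar\Lambda_2$, which gives the decomposition. Both forms have Arf invariant $0$, so $\bar q_1(c)=0$. Therefore $\bar\Lambda_0=(\bar\Lambda_1\cap c^\perp)+\F_2c$ is Lagrangian for both. We claim that
\begin{equation}\label{eq:three}
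d(\bar\Lambda_1,\bar\Lambda_0)+d(\bar\Lambda_2,\bar\Lambda_0)\equiv d(\bar\Lambda_1,\bar\Lambda_2)+\bar B(c_1,c_2)\pmod2 .
\end{equation}
This is clear if $c\in\bar\Lambda_1$. Otherwise $d(\bar\Lambda_1,\bar\Lambda_0)=1$, and $\bar\Lambda_0\cap\bar\Lambda_2$ contains $\bar\Lambda_1\cap\bar\Lambda_2$ with index at most $2$. The index is $2$ exactly when $c_1\in c^\perp$. This proves \eqref{eq:three}.

Lift $\bar\Lambda_0$ to a Lagrangian $\Lambda_0$ of $B_1$, lift $c$ to $\tilde c\in\Lambda_0$, and put $l=B_1(\tilde c,\cdot)$. Pulling back $(B_2,\Lambda_2)$ by a matrix $1+2N$ multiplies both sides of the asserted congruence by $(-1)^{\tr N}$. The quadratic forms $q_2$ and $q_1+l^2$ agree modulo $2$, so by Hensel's lemma we may assume $B_2=B_1+2\,l\otimes l$. Then $a=0$, because $\dot B$ has rank at most one. Moreover $\Lambda_0$ is Lagrangian for both forms, with the same $o(\Lambda_0)$. Now apply \eqref{eq:or} to each form and use \eqref{eq:three}.
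\end{proof}

\subsection{Cup products from one relation}\label{ss:fox}
Let $G$ be $G_\K$ if $\K$ is $\R$ or $2$-adic, and the tame quotient of $G_\K$ if the residue field has odd order $q$. Let $\cF\to G$ be a surjection from the free profinite group on $x_1,\dots,x_m$, and let $r$ lie in its kernel. For a pro-$2$ $\cF$-module $M$ we identify $Z^1(\cF,M)$ with $M^m$. Define $\mathsf d:M\to M^m$ and $\partial:M^m\to M$ by $\mathsf da(\sigma)=\sigma a-a$ and $\partial u=u(r)$.

\begin{lemma}\label{lem:rel}
One can choose $\cF$ and $r$ so that
\begin{enumerate}
\item $\ker\partial=Z^1(G,M)$ for every pro-$2$ $G$-module $M$;
\item transgression and evaluation at $r$ identify $H^2(G,\F_2)$ with $\F_2$;
\item $\partial=0$ for $M=\Z_2(1)$.
\end{enumerate}
If $\K$ is $2$-adic, one can take $m=[\K:\Q_2]+2$, and $M\to M^m\to M$ computes $H^*(G,M)$.
\end{lemma}

\begin{proof}
For (1) and (2) it is enough that $r$ generate, as a $G$-module, the maximal abelian pro-$2$ quotient $P$ of $\ker(\cF\to G)$. In the real and tame cases take $r=x^2$ and $r=yxy^{-1}x^{-q}$; then (3) is immediate.

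Let $\K$ be $2$-adic and $m=[\K:\Q_2]+2$. Tate's duality and Euler characteristic formula give $|Z^1(G,M)|\le|M|^m$ for all finite $M$. Let $G'$ be a finite quotient of $G$ and $M$ a minimal normal subgroup, which is abelian since $G'$ is soluble. A generating $m$-tuple of $G'/M$ has $|M|^m$ lifts, and those that fail to generate $G'$ correspond to complements of $M$. If complements exist, their number is $|Z^1(G'/M,M)|<|Z^1(G',M)|\le|M|^m$. By induction $G$ has $m$ generators.

The sequence $0\to P\to\Z_2[[G]]^m\to\Z_2[[G]]\to\Z_2\to0$ is a projective resolution, since $\mathrm{cd}_2G=2$. The Euler characteristic formula gives $|\mathrm{Hom}_G(P,M)|=|M|$ for each simple $\F_2[G]$-module $M$. So $P$ is free of rank one, and we let $r$ lift a generator. Finally (3) holds because $H^2(G,\Z_2(1))$ is infinite.
\end{proof}

Let $T_i$ be the Tate module $T_2A_i$, or its invariants under wild inertia in the tame case. In the rest of this section $g,\rho_i,V,\xi,c,\cH$ refer to these lattices. Let $S$ be the power series ring over $\Z_2$ that classifies lifts of $\bar\rho|_\cF$ to $\mathrm{GSp}_{2g}$ with multiplier $\chi$. Let $T=S^{2g}$ be the universal lift, and let $J\subset S$ be the ideal of the locus where it factors through $G$.

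For cocycles $u,v\in T^m$ there is a continuous $z:\cF\to S$ with
\begin{equation}\label{eq:z}
z(\sigma\tau)=z(\sigma)+\chi(\sigma)z(\tau)+\la u(\sigma),\sigma v(\tau)\ra ,
\end{equation}
because $\cF$ is free. By (3), $B(u,v):=z(r)$ does not depend on $z$. This defines a bilinear form on $T^m$, which computes the cup product on cocycles of $G$. The same definition applies to any two modules paired into $S(1)$. Testing \eqref{eq:z} on the functions $\la u(\sigma),v(\sigma)\ra$, $-\la a,v(\sigma)\ra$ and $\la u(\sigma),\sigma a\ra$ gives
\begin{equation}\label{eq:B}
B(u,v)-B(v,u)=\la\partial u,\partial v\ra,\qquad B(\mathsf da,v)=-\la a,\partial v\ra,\qquad B(u,\mathsf da)=\la\partial u,ra\ra .
\end{equation}

Choose a matrix $\beta$ over $\Z_2$ with $\la\beta x,y\ra-\la\beta y,x\ra=\la x,y\ra$ and $\la\beta x,x\ra\equiv Q(x)$. By \eqref{eq:B}, the form
\[
B'(u,v)=B(u,v)-\la\beta\partial u,\partial v\ra=B(u+\mathsf d\beta\partial u,v)
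\]
is symmetric. Since $\partial\mathsf d=r-1$, we have
\begin{equation}\label{eq:det}
\det B'=\det B\cdot\det(1+\beta(r-1)).
\end{equation}

Now work over $S/2$, and let a superscript $(2)$ denote squaring of all coordinates. The coboundary $\mathsf dQ$ takes values in additive quadratic forms. So $\mathsf dQ(\sigma)(x)=\la c_0(\sigma),x^{(2)}\ra$ for a cocycle $c_0$ with values in $T^{(2)}$. The coboundary of $\sigma\mapsto Q(u(\sigma))$ is $u\cup u+c_0\cup u^{(2)}$. Evaluating at $r$ gives
\begin{equation}\label{eq:diag}
B'(u,u)=B^{(2)}(c_0,u^{(2)})\quad\text{over }S/2 .
\end{equation}

\subsection{The local discrepancy}
Let $\Lambda_i\subset Z^1(G,T_i)\subset T_i^m$ consist of the cocycles whose class comes from $\varprojlim A_i(\K)/2^k$. It is a direct summand of rank $gm$. It is isotropic for $B'$: by Tate duality in the $2$-adic case, and otherwise by \eqref{eq:B}, since $\Lambda_i\otimes\Q$ then consists of coboundaries. Its reduction $\bar\Lambda_i$ is the preimage of $\cL_i$ in $Z^1(G,V)$.

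\begin{proposition}\label{prop:compare}
Suppose that $e\in S^\times$ satisfies $e^2\equiv\det B$ modulo $(2,J^2)$. Then $c\in\cL_1+\cL_2$, and
\[
e(\rho_1)\,o(\Lambda_1)\equiv\lambda(A_1,A_2)\,[\cH]\cdot e(\rho_2)\,o(\Lambda_2)\pmod4 .
\]
\end{proposition}

\begin{proof}
The forms $B'(\rho_i)$ are unimodular by \eqref{eq:det}. They are even by \eqref{eq:diag}, as $Q$ is invariant. The representation $(1+t\xi)\bar\rho$ corresponds to the homomorphism
\[
S\to\F_2[t]/t^2,\qquad s\mapsto s(\bar\rho)+t\dot s,\qquad \dot s=(s(\rho_2)-s(\rho_1))/2 .
\]
It sends $c_0$ to $tc$. By \eqref{eq:diag}, the vector $c$ of Lemma \ref{lem:lattice} is therefore our cocycle $c$.

Lift this homomorphism to $S\to\F_2[t]/t^3$. Then $J^2$ maps to zero, and $r$ acts as $1+t^2X$ with $(-1)^{\ell_Q(X)}=[\cH]$ by Lemma \ref{lem:rel}(2). By \eqref{eq:det}, the image of $\det B'$ is $(1+t^2\dot e)(1+t^2\ell_Q(X))$. So $a=\dot e+\ell_Q(X)$ in Lemma \ref{lem:lattice}. Since $e(\rho_2)/e(\rho_1)\equiv(-1)^{\dot e}\pmod4$, the result follows.
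\end{proof}

Our task is now to find $e$ such that $e(\rho_i)o(\Lambda_i)$ is the root number of $T_i$, up to a sign independent of $i$.

\section{Local Theorem over archimedean fields}\label{s:arch}

\begin{proposition}
Theorem \ref{thm:local} is true for $\K=\C$ and for $\K=\R$.
\end{proposition}

\begin{proof}
Both root numbers equal $(-1)^g$, so there is nothing to prove over $\C$. Over $\R$ we have $r=x^2$ and $B(u,v)=\la u,xv\ra$, so we can take $e=1$. Here $\Lambda_i$ is the $(-1)$-eigenspace of $x$. Choosing the dual basis in the $(+1)$-eigenspace shows that $o(\Lambda_i)$ is the symplectic volume element, for both $i$. Apply Proposition \ref{prop:compare}.
\end{proof}

\section{Local Theorem in odd residue characteristic}\label{s:odd}

Wild inertia acts through a finite group of odd order. Hence $T_2A_i=T_i\perp T_i'$, where $T_i'$ has no wild inertia invariants, and this is compatible with the congruence. The module $T_i'/2$ has no cohomology. Root numbers and $[\cH]$ are multiplicative in orthogonal sums. So Theorem \ref{thm:local} follows from the next two lemmas and Proposition \ref{prop:compare}.

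\subsection{The tame part}
Put $N=1+x+\dots+x^{q-1}$. If $x$ has eigenvalues $\zeta_1^{\pm1},\dots,\zeta_g^{\pm1}$ on $T$, put
\[
e=\prod_{j=1}^g\ \sum_{|k|\le(q-1)/2}\zeta_j^k .
\]
This is an integer polynomial in the coefficients of the characteristic polynomial of $x$. It lies in $S^\times$, and $e^2=\det N$.

\begin{lemma}
We have $e^2\equiv\det B\pmod 2$. Moreover $e(\rho_i)o(\Lambda_i)=\pm w(T_i)$, with a sign that depends only on $g$.
\end{lemma}

\begin{proof}
Extend cocycles linearly to the group ring, and put $\sigma^\iota=\chi(\sigma)\sigma^{-1}$. In terms of Fox derivatives, $z(\sigma)=-\sum_j\la u((\partial\sigma/\partial x_j)^\iota),v(x_j)\ra$ satisfies \eqref{eq:z}. With $x'=yx^{-1}y^{-1}$ we have
\[
(\partial r/\partial x)^\iota=qy^{-1}-xNx',\qquad(\partial r/\partial y)^\iota=1-x'.
\]
After a row operation, $\det B$ is therefore a constant in $\Z_2^\times$ times the determinant of the map $u\mapsto(u(qy^{-1}-xN),\,y^{-1}u(x'))$. In the coordinates $(u(x),u(y^{-1}))$ this map has matrix
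\[
\begin{pmatrix}-(xN-q)/(x-1)&q\\-x^{-1}&x^{-1}-1\end{pmatrix}.
\]
Its entries commute and its determinant is $N$. This proves the first claim.

Put $W=T_i\otimes\bar\Q_2$. The complex $W\to W^2\to W$ is exact, with $\mathsf d=(x-1,y-1)$ and $\partial=(y-N,1-x^q)$. By \eqref{eq:B}, $o(\Lambda_i)$ is, up to a universal sign, $\tau=\det(\mathsf d,s)$, where $s$ is a section of $\partial$. We show that $e\tau=w(W)$. All three terms are multiplicative, so we may assume that $x$ is unipotent or that $x-1$ is invertible.

Let $x$ be unipotent and $\dim W=2k$, so that $e=q^k$. Replace $y$ by $ty$ for a scalar $t$ near $1$. The eigenvalues $\alpha$ of $y$ are stable under $\alpha\mapsto q/\alpha$, so
\[
\tau=\lim_{t\to1}\frac{\det(ty-1)}{\det(ty-N)}=q^{-k}\lim_{t\to1}\prod_\alpha\frac{t\alpha-1}{t-\alpha}=q^{-k}(-1)^{\#\{\alpha=1\}}.
\]
The multiplicity of $1$ is the split toric rank, so $e\tau=w(W)$.

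Let $x-1$ be invertible. Then $\tau=\det(x-1)/\det(1-x^q)=1$, and both $e$ and $w$ depend only on the semisimplification. For $W=U\oplus U^*(1)$, both equal $\det(x|U)^{(q-1)/2}=\det U(-1)$. An irreducible symplectic $W$ is induced from a tame character of the unramified extension of some degree $2k$. The eigenvalues of $x$ are then the $\zeta^{q^j}$, where $\zeta^{q^k}=\zeta^{-1}$. The product defining $e$ telescopes to $-\zeta^{(q^k+1)/2}$. Twisting the character by the unramified quadratic character changes its root number by $-1$. The twist has root number $\zeta^{(q^k+1)/2}$ by the theorem of Fr\"ohlich--Queyrut \cite{FQ}. So again $e=w(W)$.
\end{proof}

\subsection{The wild part}

\begin{lemma}
Let $\cH'$ be the class attached to $T_1',T_2'$. Then $w(T_1')w(T_2')=[\cH']$.
\end{lemma}

\begin{proof}
Extend scalars to the Witt vectors $O$ of a large finite field $k$ of characteristic $2$. The definition of $\cH'$ commutes with this extension. A non-trivial irreducible representation $\sigma$ of wild inertia is not self-dual. So the $\sigma$-isotypic part $U_i$ of $T_i'$ is isotropic, and is dual to the $\sigma^*$-isotypic part $U_i^\vee$. The form $Q$ vanishes on $\bar U_i$, since its square root there is an invariant linear form. Choose the bases compatibly with these decompositions.

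The lattice $T_i'$ is an orthogonal sum of lattices induced from the $U_i\oplus U_i^\vee$. Induction preserves the ratio of the two root numbers. By Shapiro's lemma it replaces $\cH'$ by its corestriction, which has the same invariant. So we may assume $T_i'=U_i\oplus U_i^\vee$. The stabiliser of $U_i$ is then $G_M$, where $M=\K(\sqrt a)$ and possibly $a=1$.

Let $\eta=\det(\rho_2\rho_1^{-1}|U_1)$. This is a cocycle with values in $1+2O$, on which $\mathrm{Gal}(M/\K)$ acts by inversion. The obstruction can be computed in $\mathfrak{gl}(\bar U_1)$, where $\ell_Q$ is the trace. So $\cH'$ is the obstruction to lifting the image of $\eta$, under $1+2b\mapsto1+t\bar b$, from $1+tk[t]/t^2$ to $1+tk[t]/t^3$.

The group $1+2O$ is the product of $\{\pm1\}$ and a free $\Z_2$-module, and this homomorphism lifts on the free factor. So only the component $\eta_0$ of $\eta$ in $\{\pm1\}$ contributes. Since $1+t$ has order $4$ modulo $t^3$, we get $\cH'=\eta_0\cup\eta_0+\eta_0\cup(a)$. Thus $[\cH']=\eta_0(-a)$.

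If $M=\K$, the ratio of root numbers is $\eta(-1)=\eta_0(-1)$, as required. Suppose that $M\ne\K$. The character $\eta|_{G_M}=\det U_2/\det U_1$ of $M^\times$ is trivial on $\K^\times$, so it has finite order and equals $\eta_0\circ N_{M/\K}$. Its value at $\sqrt a$ is $\eta_0(-a)$. Scaling the additive character by $\sqrt a$, we are left to show that $\varepsilon(U_2-U_1,\psi_0)=1$ for an additive character $\psi_0$ of $M$ that is trivial on $\K$.

Let $\mu$ be a tame character of $M^\times$ extending the quadratic character of $M/\K$. In the unitary normalisation $U_i\otimes\mu$ is conjugate-orthogonal, so $\varepsilon(U_i\otimes\mu,\psi_0)=1$ by \cite[Proposition 5.2]{GGP}. The representation $\sigma$ extends to a representation $\tilde\sigma$ of the Weil group of $M$ \cite[\S1.3]{BH}. Hence $U_i=\tilde\sigma\otimes Y_i$, with $Y_1,Y_2$ tame of equal dimension. By \cite[\S4]{DH}, $\varepsilon(\tilde\sigma\otimes Y,\psi_0)=1$ for every tame virtual representation $Y$ of dimension $0$ and trivial determinant. Taking $Y=(Y_2-Y_1)(\mu-1)$ finishes the proof.
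\end{proof}

\section{Local Theorem over $2$-adic fields}\label{s:two}

Let $\cA$ be a reduced affinoid algebra over $\Q_2$, let $\cR_\cA$ be the Robba ring in the variable $Z$, and put $\Gamma=\Z_2^\times$. Let $D$ be a $(\varphi,\Gamma)$-module over $\cR_\cA$. By \cite{KPX}, the complex $R\Gamma(D)$ is perfect, commutes with base change, and satisfies Tate duality and the Euler characteristic formula. It can be computed with $\psi$ in place of $\varphi$, and it agrees with Galois cohomology when $D$ comes from a representation of $G_{\Q_2}$.

Put $\Delta(D)=\det R\Gamma(D)^{-1}$. Call $D$ \emph{generic} if $H^0$ and $H^2$ vanish at every point. Then $H^1(D)$ is projective of the same rank as $D$, and $\Delta(D)=\det H^1(D)$.

\subsection{A basis for the determinant of cohomology}\label{ss:basis}

\begin{proposition}\label{prop:basis}
Let $b$ be a basis of $\det D$ on which $\varphi$ and $\Gamma$ act through a character $\delta:\Q_2^\times\to\cA^\times$. There is a basis $e(D,b)$ of $\Delta(D)$ that is linear in $b$, commutes with base change, and is multiplicative in short exact sequences of generic modules.
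\end{proposition}

\begin{proof}
Put $\gamma_n=\exp(2^n)=1+2^na_n\in\Gamma$ for $n\ge2$, so that $a_n\to1$. Let $\cW$ be the open disc of characters of $\Gamma/\{\pm1\}$, with coordinate $X=\gamma_2-1$. Let $\mathbf D$ be the twist of $D$ by the inverse of the universal character. Then $\Delta(\mathbf D)$ is a line bundle on $\mathrm{Sp}\,\cA\times\cW$, with fibre $\Delta(D)$ at $X=0$. We will trivialise it near the boundary of $\cW$ and then pass to the centre.

Fix a radius $\varrho$ close to $1$, and let $D^\varrho$ denote sections over $|Z|\ge\varrho$. Let $I$ be the annulus $\varrho\le|Z|\le\sqrt\varrho$, with inner circle $I_0$ and outer circle $I_1$. Let $\cW_n\subset\cW$ be the annulus on which $\gamma_n-1$ lies in $I$. Consecutive annuli $\cW_n$ meet in a circle.

\emph{Step 1: cohomology near the boundary.} The map of complexes
\[
(1,-\psi):\ [D^\varrho\xrightarrow{\varphi-1}D^{\sqrt\varrho}]\longrightarrow[D^\varrho\xrightarrow{\psi-1}D^\varrho]
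\]
is onto, with kernel $(D^{\sqrt\varrho})^{\psi=0}$ in degree $1$. Replace $D$ by $\mathbf D$ and take $\Gamma$-cohomology. The target gives $R\Gamma(\mathbf D)$, because $\psi$ is locally nilpotent on $D/D^\varrho$. The source is quasi-isomorphic to $[D^I\to D^{I_1}]$, because the equation $x=\varphi x-y$ extends $x$ outwards from $I$.

On $D^I$ and $D^{I_1}$ we have $\gamma_n\to1$ in operator norm. So for large $n$ the source has no $\Gamma$-cohomology over $\cW_n$. Thus $R\Gamma(\mathbf D)$ is, over $\cW_n$, the vector bundle defined by $D^{\psi=0}$, placed in degree $1$. By \cite[Theorem 3.1.1]{KPX} and its proof, the sections of this bundle over $\cW_n$ are
\[
\bigoplus_{\sigma\in(1+4\Z_2)/(1+2^n\Z_2)}\sigma\bigl((1+Z)\varphi^n(D^I)\bigr).
\]

\emph{Step 2: approximate bases.} Under $x\mapsto(1+Z)\varphi^n(x)$, the operator $\gamma_n-1$ corresponds to $Y_n=(1+Z)^{a_n}\gamma_n-1$ on $D^I$, and $Y_n\to Z$ in operator norm. Let $D^I_n$ be $D^I$ with each function $F$ on $I$ acting as $F(Y_n)$. The bundle of Step 1 is the pullback of $D_n^I$ to $\cW_n$.

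Since $D^I$ is projective, there are elements $v_j$ and linear forms $F_j$ with $x=\sum F_j(x)v_j$ for all $x$. Put $\iota_n(x)=\sum F_j(x)(Y_n)v_j$. The maps $\iota_n:D^I\to D_n^I$ are linear and tend to the identity, also over $I_0$ and $I_1$. So they are isomorphisms for large $n$, and we obtain a basis
\[
b_n=\delta(2)^{-n}(\det\iota_n)(b)
\]
of $\Delta(\mathbf D)$ over $\cW_n$. The $\varphi$-semilinear maps $\iota_n^{-1}\varphi\,\iota_{n+1}:D^{I_0}\to D^{I_1}$ tend to $\varphi$, and $\varphi b=\delta(2)b$. Hence $b_{n+1}/b_n\to1$ uniformly on $\cW_n\cap\cW_{n+1}$.

\emph{Step 3: passing to the centre.} A unit on a closed annulus over a connected affinoid factors uniquely as $u=aX^ku_+u_-$. Here $a$ is a unit of the base, $u_+$ is a unit on the disc about $0$ with $u_+(0)=1$, and $u_-$ is a unit on the disc about $\infty$ with $u_-(\infty)=1$. Put $\mathrm{ct}(u)=a$. This is multiplicative and unchanged by shrinking the annulus. It equals $u(0)$ if $u$ is a unit on the disc about $0$. If $|u-1|<1$, then $|\mathrm{ct}(u)-1|\le|u-1|$.

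Locally on $\mathrm{Sp}\,\cA$, the bundle $\Delta(\mathbf D)$ has a basis $s$ over a closed disc containing $\cW_n$. Indeed it has one over each Berkovich point, and this spreads to a neighbourhood. The element $e_n=\mathrm{ct}(b_n/s)\,s|_{X=0}$ does not depend on $s$, so it is a basis of $\Delta(D)$. By Step 2, $e_{n+1}/e_n\to1$. We define $e(D,b)=\lim e_n$.

Any other linear maps $\iota_n$ that tend to the identity give the same limit. So does another choice of $\varrho$, as one sees by using an annulus that contains both choices of $I$. This gives compatibility with base change. For an exact sequence, choose $\iota_n$ to preserve the submodule.
\end{proof}

\subsection{Duality}
Let $\kappa(D)\in\cA^\times$ be the pairing of $e(D,b)$ with $e(D^*(1),b^*)$, where $b^*$ is dual to $b$. For generic $D$, the pairing is the determinant of the cup product on $H^1$. The unit $\kappa(D)$ is independent of $b$, and is multiplicative in exact sequences of generic modules.

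\begin{lemma}\label{lem:kappa}
There is $\kappa_0\in\Q_2^\times$ such that $\kappa(D)=\kappa_0^{\rk D}\delta(-1)$ whenever $D$ is an unramified twist of an \'etale module over a field.
\end{lemma}

\begin{proof}
First let $D=\cR(\delta)$ have rank one, and write $x$ for the identity character of $\Q_2^\times$. We may take $\iota_n(b)=b$, so $b_n=(1+Z)b$ for all $n$. The operator $\nabla=(1+Z)\,d/dZ:\cR(\delta)\to\cR(x\delta)$ commutes with $\varphi$, $\psi$ and $\Gamma$, and fixes $1+Z$. Its kernel and cokernel are lines, which have no $\varphi$-cohomology if $\delta(2)\notin2^\Z$. For such $\delta$ it therefore sends $e(\cR(\delta))$ to $e(\cR(x\delta))$.

Since $H^2(\cR(x^{-1}\chi))=0$, the Leibniz rule gives $\nabla u\cup v=-u\cup\nabla v$. Hence $\kappa(x\delta)=-\kappa(\delta)$. Each of the two components of the space of characters is the product of $\mathbb G_m$ and an open disc. On it, the unit $\kappa$ has the form $\delta(2)^ku(\delta(\gamma_2))$ with $|u|$ constant. Invariance under $\delta\mapsto x^2\delta$ forces $k=0$, and then forces $u$ to be constant. So $\kappa(\delta)=\kappa_0\delta(-1)$.

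A crystalline representation is trianguline, and its graded pieces become generic after almost any unramified twist. So the formula holds for it, by multiplicativity and continuity. Crystalline points are Zariski dense in the rigid deformation space of any residual representation \cite{BIP}, so the formula holds for all \'etale $D$. Finally, $\kappa$ is analytic in the unramified twist and constant on twists by units.
\end{proof}

Call $D$ \emph{symplectic} if it has a perfect alternating pairing into $\cR_\cA(1)$. Let $D$ be symplectic and generic, of rank $2n$, and let $b$ be its symplectic volume element. The cup product on $H^1(D)$ is symmetric, and we put
\[
\be(D)=(-\kappa_0)^{-n}e(D,b)\in\det H^1(D).
\]
This is analytic in families and multiplicative in orthogonal sums. By Lemma \ref{lem:kappa}, it is an orientation when $D$ is \'etale. Suppose that $D^+\subset D$ is a generic Lagrangian submodule, that it is an unramified twist of an \'etale module, and that its determinant is $\delta^+$. Then the same lemma gives
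\begin{equation}\label{eq:hyp}
\be(D)=(-1)^n\delta^+(-1)\,o(H^1(D^+)).
\end{equation}

\subsection{Varying the Hodge filtration}
Let $\mathrm{St}$ be the Weil--Deligne representation of a Tate curve over $\Q_2$. Consider symplectic Weil--Deligne representations over $\bar\Q_2$ of the form
\[
W=W_0\perp(\tau\otimes\mathrm{St}),
\]
where $W_0$ is semisimple and pure of weight $-1$, and $\tau$ is an orthogonal Artin representation. For a polarised abelian variety over $\Q_2$, the representation attached to its $2$-adic Tate module has this form and agrees with the $\ell$-adic one \cite[\S2.4]{Fon}, \cite{CI}.

View $W$ as a $(\varphi,N,G_{\Q_2})$-module. Each Lagrangian $\mathrm{Fil}^0\subset W_{\rm dR}$, admissible or not, defines a symplectic de Rham $(\varphi,\Gamma)$-module $D$ with Hodge--Tate weights $0$ and $1$ \cite{Ber}. These modules are modifications of one fixed module along $\log(1+Z)=0$, and they form a family over the Lagrangian Grassmannian.

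For weight reasons, $\varphi-1$ is invertible on $D_{\rm cris}$. So $D$ is generic, and the Bloch--Kato exponential identifies $W_{\rm dR}/\mathrm{Fil}^0$ with a Lagrangian subbundle $H^1_f(D)$ of $H^1(D)$; see \cite[\S2]{Nak}. The function $\be(D)/o(H^1_f(D))$ is analytic on a connected projective variety. It is therefore constant, and we call its value $\bw(W)$.

\begin{proposition}\label{prop:root}
The constant $\bw(W)$ is the root number $w(W)$.
\end{proposition}

Both sides are multiplicative in orthogonal sums. We first treat the cases that can be done locally.

\begin{lemma}\label{lem:easy}
Proposition \ref{prop:root} holds for $W=W_0=U\oplus U^*(1)$ and for $W=\tau\otimes\mathrm{St}$.
\end{lemma}

\begin{proof}
In the first case we may take $U$ irreducible. Choose $\mathrm{Fil}^0$ complementary to $U$. The submodule $D^+$ defined by $U$ comes from an Artin representation by twisting with $\chi$ and an unramified character. It is generic, and $H^1(D^+)=H^1_f(D)$. So \eqref{eq:hyp} gives $\bw(W)=\det U(-1)=w(W)$. The same argument, with $U=\tau(1)$, applies to $\tau\otimes\mathrm{St}$ when $\tau$ has no invariants.

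It remains to show that $\bw(\mathrm{St})=-1$. Use the Tate curve with parameter $2$. Since $2$ is a universal norm in the cyclotomic tower, its Tate module $Y_1$ lies in a family $0\to\chi\vartheta\to Y_\vartheta\to\vartheta^{-1}\to0$ over $\cW$. For $\vartheta\ne1$ near $1$, \eqref{eq:hyp} gives $\be(Y_\vartheta)=o(H^1(\chi\vartheta))$.

Work over the completed local ring at $\vartheta=1$, and let $\Lambda$ be the saturation of $H^1(\chi\vartheta)$ in $H^1(Y_\vartheta)$. Then $\be=o(\Lambda)$. The module $H^1(\chi\vartheta)$ is free, generated by a lift of the Kummer class of $2$, and that class dies in $H^1(Y_1)$. So a generator of $\Lambda$ maps to a non-zero torsion element of $H^1(\vartheta^{-1})$. The torsion has length one, so this element is still non-zero in $H^1(\Q_2,\Q_2)$. But $H^1_f(Y_1)$ maps to zero there. Hence $\Lambda$ specialises to the other isotropic line.
\end{proof}

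\subsection{A global--local argument}
Let $O$ be the ring of integers of a finite extension of $\Q_2$. Consider a symplectic representation of $G_\Q$ over $O[[t_1,\dots,t_k]]$ with multiplier $\chi$, unramified outside a finite set of primes $\Sigma\ni2$. Call a specialisation $Y$ over $\bar\Q_2$ \emph{good} if $H^0(\Q_\ell,Y)=0$ for all $\ell\in\Sigma$. For a Lagrangian $\Lambda\subset H^1(\Q_2,Y)$, let $\mathrm{Sel}_\Lambda$ be its preimage in $H^1(G_{\Q,\Sigma},Y)$.

\begin{lemma}\label{lem:family}
The sign $s(Y)=(-1)^{\dim\mathrm{Sel}_\Lambda}\,\be(Y)/o(\Lambda)$ depends neither on $\Lambda$ nor on the good specialisation $Y$.
\end{lemma}

\begin{proof}
The image of global cohomology is Lagrangian by Poitou--Tate duality, so \eqref{eq:or} gives independence of $\Lambda$. Join two good points by a line, so that $k=1$. Invert $2$ and remove the finitely many bad points. Over the resulting principal ideal domain, local cohomology at $2$ is a unimodular quadratic module. The saturation $\Lambda$ of the global image is a Lagrangian summand. The sign $\be/o(\Lambda)$ is constant, since a disc with finitely many points removed is connected.

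The Selmer complex with local condition $\Lambda$ is self-dual. The dimension of $\mathrm{Sel}_\Lambda$ at a point exceeds the generic dimension by the number of generators of the torsion of $H^2$ at that point. This torsion carries the generalised Cassels--Tate pairing, which is non-degenerate and skew-symmetric \cite[\S\S10.1--10.2]{Nek06}. Since $2$ is invertible, the number of generators is even.
\end{proof}

Write $h^1_f$ for the dimension of the Bloch--Kato Selmer group. If $Y|_{G_{\Q_2}}$ is de Rham of the kind considered above, with Weil--Deligne representation $W$, then
\begin{equation}\label{eq:s}
s(Y)=(-1)^{h^1_f(Y)}\,\bw(W).
\end{equation}

\begin{lemma}\label{lem:hmf}
Let $F$ be totally real of odd degree, and let $L/F$ be a CM extension ramified at some odd prime. Let $\pi$ be a Hilbert newform over $F$ of parallel weight $2$ and trivial character, with complex multiplication by $L$. Let $Y$ be its self-dual $2$-adic representation. Then $(-1)^{h^1_f(F,Y)}=w(\pi)$.
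\end{lemma}

\begin{proof}
Consider CM extensions $K/F$ in which all primes dividing $2$ or the level split. As $[F:\Q]$ is odd, the twist $\pi^K$ has root number $-w(\pi)$. By \cite[Theorem B]{FH} we can choose $K$ so that $\pi^K$ has analytic rank at most one. Its Selmer rank then equals its analytic rank \cite[Theorem A]{Zh}, \cite[Theorem 3.2]{Nek07}. So it is enough to show that $h^1_f(K,Y)$ is odd.

Fix a prime $P\mid2$ of $F$. By \cite[Theorem 4.1]{CV}, there is a finite order character $\eta$ of the torsion-free quotient of the ring class group of conductor $P^\infty$, such that the $\eta$-component of a CM point attached to $\pi$ is non-torsion. The field cut out by $\eta$ does not contain $L$, because $LK/K$ ramifies at an odd prime. Hence $h^1_f(K,Y\otimes\eta)=1$ by \cite[Theorem 3.2]{Nek07}.

The representations $\Ind_K^\Q Y$ and $\Ind_K^\Q(Y\otimes\eta)$ are good members of one family. At $2$, both have the form $U\oplus U^*(1)$, with the same value of $\det U(-1)$. By Lemmas \ref{lem:easy} and \ref{lem:family} and \eqref{eq:s}, their Selmer ranks have the same parity.
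\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
An irreducible symplectic summand of $W_0$ is a symplectic Artin representation twisted by $|\cdot|^{1/2}$. Every symplectic character is an integral combination of hyperbolic characters and characters induced from two-dimensional quaternionic ones \cite{Mar}. So by Lemma \ref{lem:easy} we may assume that $W=\Ind_M^{\Q_2}\mu$. Here $M/M_0$ is a quadratic extension with character $\omega$, and $\mu|_{M_0^\times}=\omega|\cdot|$. Put $\epsilon(\mu)=\bw(W)/w(W)$.

\emph{Step 1: $\epsilon(\mu)$ depends only on $M/M_0$.} Any other choice of $\mu$ is $\mu\cdot\nu(z/\bar z)$, for a finite order character $\nu$ of the norm one group $M^1$. Fix an embedding $\sigma:M\to\bar\Q_2$. It is faithful on the cyclic torsion subgroup of $M^1$. So the characters $\nu$ for which $\nu\sigma$ is trivial on torsion generate all finite order characters, and we may assume that $\nu$ is one of them.

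Choose $L/F$ as in Lemma \ref{lem:hmf}, with one $2$-adic completion equal to $M/M_0$. If $[M_0:\Q_2]$ is even, we allow one further prime of $F$ above $2$, of degree one and split in $L$. Extend $\mu$ to a Hecke character $\Psi$ of $L$ that defines a form as in Lemma \ref{lem:hmf}, with any prescribed CM type. This is possible because a character of a compact subgroup of the norm one id\`ele class group extends to the whole group.

The group of norm one units of $L$ is finite. So the norm one units at $2$, modulo torsion, embed in the Galois group of the anticyclotomic $\Z_2^{[F:\Q]}$-extension of $L$. Let $\eta$ be a character of this Galois group that is $\nu\sigma$ on $M^1$ and trivial on the units at the other prime. Choose the CM type of $\Psi$ to contain the appropriate one of $\sigma$ and $\bar\sigma$. Then $\Psi\eta$ comes from a Hecke character of the same kind. Its CM type has $\sigma$ and $\bar\sigma$ exchanged, and its component at $M$ is $\mu\cdot\nu(z/\bar z)$.

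The inductions of $\Psi$ and $\Psi\eta$ to $\Q$ are good members of one family. They have the same root numbers away from $2$, since $\eta$ is unramified at odd primes and trivial at the non-split ones. For each of them, Lemmas \ref{lem:easy} and \ref{lem:hmf} and \eqref{eq:s} give
\begin{equation}\label{eq:eps}
\epsilon=s(Y)\prod_{v\ne2}w_v(Y).
\end{equation}
Step 1 now follows from Lemma \ref{lem:family}.

\emph{Step 2: for each $M/M_0$, some $\mu$ has $\epsilon(\mu)=1$.} If $\omega(-1)=1$, then $\omega|\cdot|=\vartheta^2$ for a character $\vartheta$. Take $\mu=\vartheta\circ N_{M/M_0}$ and apply Lemma \ref{lem:easy}.

Suppose that $\omega(-1)=-1$ and $M\ne M_0(i)$. Then $-1$ is not a square in $M^1$, so we can take $\mu|_{M^1}$ of order two. The projective image of $\Ind_M^{M_0}\mu$ is a Klein four group, so this representation is induced from three quadratic extensions. Their characters have trivial product. One of them is thus trivial on $-1$, and the previous case applies.

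Finally suppose that $\omega(-1)=-1$ and $M=M_0(i)$. Take $F$ totally real, of degree $k$, with $F\otimes\Q_2=M_0$. Let $E$ be the curve $y^2=x^3-x$, and put $Y=V_2E\otimes\Ind_F^\Q1$. The $2$-parity conjecture holds for $E/F$ \cite[Theorem 1.4]{GM}, so \eqref{eq:eps} applies. With $\alpha=\det\Ind_F^\Q1$, we have
\[
\prod_{v\neq2}w_v(Y)=(-1)^k\prod_{\ell\text{ odd}}\alpha_\ell(-1)=(-1)^k\alpha_2(-1).
\]

The action on $T_2E$ is trivial modulo $2$. It factors through the maximal pro-$2$ extension of $\Q$ unramified outside $2$ and $\infty$. The Galois group of that extension is the free pro-$2$ product $\Z_2*\Z/2$, with second factor generated by complex conjugation \cite[\S11]{Koch}. Diagonalise complex conjugation, and move the other generator to a general diagonal matrix. This puts $Y$ in a family with a good member $U\oplus U^*(1)$, where $U=\vartheta\otimes\Ind_F^\Q1$ and $\vartheta$ is odd and unramified outside $2$.

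For this member take $\Lambda=H^1(\Q_2,U)$. Then $\be/o(\Lambda)=\alpha_2(-1)$ by \eqref{eq:hyp}. The Greenberg--Wiles formula for $U$ gives $\dim\mathrm{Sel}_\Lambda\equiv k\pmod2$. So $s(Y)=(-1)^k\alpha_2(-1)$, and $\epsilon=1$.
\end{proof}

\subsection{The deformation ring}
We return to the notation of \S\ref{ss:fox}, with $\K$ a $2$-adic field. Put $R=S/J$. Since $\mathrm{Sp}_{2g}$ is simply connected, $R$ is flat over $\Z_2$, and both $R$ and $R/2$ are normal complete intersection domains \cite[Theorems 1.1 and 1.3, \S1.2]{PQ}.

The form $B$ is non-degenerate on $V^m$. Indeed, by \eqref{eq:B} a vector in its kernel is a cocycle of $G$. By Tate duality it is a coboundary $\mathsf da$. Then $a$ is orthogonal to the image of $\partial$, so $a\in H^0(G,V)$ by duality again.

\begin{lemma}\label{lem:J2}
If $e\in S$ satisfies $e^2\equiv\det B$ modulo $(2,J)$, then the same holds modulo $(2,J^2)$.
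\end{lemma}

\begin{proof}
Work over $S/2$. As $R/2$ is a reduced complete intersection over a perfect field, the map $J/J^2\to\Omega_{S/2}\otimes R/2$ is injective. Derivations kill $e^2$. So it is enough to show that every derivation, written as a dot, sends $\det B$ into $J$. We compute modulo $J$ after differentiating.

By \eqref{eq:diag}, the diagonal of $B'$ is the row vector $c_0^tB^{(2)}$, whose derivative is $\dot c_0^{\,t}B^{(2)}$. Apply \eqref{eq:diag} to the columns of $B'^{-1}$ and use $\partial c_0\equiv0$. This shows that the diagonal of $B'^{-1}$ is $c_0^t$. In the trace of a product of two symmetric matrices the off-diagonal terms cancel, so
\[
\tr(B'^{-1}\dot B')\equiv B^{(2)}(\dot c_0,c_0)\equiv B^{(2)}(c_0,\dot c_0).
\]
Let $\rho$ be the universal lift, and let $\zeta=\dot\rho\rho^{-1}$, a cocycle with values in $\mathfrak{sp}(T)$. Then $\dot c_0$ is the image of $\zeta$ under $X_v\mapsto v^{(2)}$. Pair quadratic forms with $\mathfrak{sp}(T)$ by $(Q',X_v)\mapsto Q'(v)$. The middle identity of \eqref{eq:B}, for this pairing, gives
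\[
B^{(2)}(c_0,\dot c_0)=B(\mathsf dQ,\zeta)=\tr(\beta\zeta(r)).
\]
This is also the logarithmic derivative of $\det(1+\beta(r-1))$. By \eqref{eq:det}, that of $\det B$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} for $2$-adic $\K$]
Let $\mathfrak X$ be the rigid generic fibre of $R$; it is normal and connected. The locus $\mathfrak X^\circ$ where $H^0(\K,T)=0$ is Zariski open and contains $\rho_1$ and $\rho_2$. Over it, $\mathsf dT$ is an isotropic subbundle of $(T^m,B)$, and $(\mathsf dT)^\perp/\mathsf dT=H^1(\K,T)$. So orientations of $H^1(\K,T)$ correspond to orientations of $T^m$, compatibly with Lagrangians.

On $H^1(\K,T)=H^1(\Q_2,\Ind T)$, the form $B$ is a constant multiple of the Tate pairing. After rescaling by a constant, $\be(\Ind T)$ therefore gives an analytic orientation of $T^m$. Write it as $1/e$, so that $e^2=\pm\det B$. By Proposition \ref{prop:root}, $e(\rho_i)o(\Lambda_i)$ is the root number of the Weil restriction of $A_i$ to $\Q_2$. This is $w_{A_i/\K}$ times a sign that depends only on $\K$ and $g$.

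The function $e$ is bounded by $1$. It extends to $\mathfrak X$ by the Riemann extension theorem for normal rigid spaces. As $R$ is normal, it lies in $R$ \cite[Theorem 7.4.1]{dJ}. Lift it to $S$, and apply Lemma \ref{lem:J2} and Proposition \ref{prop:compare}.
\end{proof}

\section{Local Theorem for hyperelliptic curves}\label{s:hyp}

\subsection{Raising the dimension}
When $n$ is even, $J_1$ and $J_2$ have different dimensions. The following construction corrects this.

Let $A/\K$ be principally polarised, and let $P\in A(\K)$. Let $\tilde A$ be the extension of $A$ by $\mathbb G_m$ defined by $P$, and let $u\in\tilde A(\K)$ lift $P$. The $1$-motive $[\Z\to\tilde A]$ given by $u$ has a symplectic Tate module. Replacing $u$ by $t^4u$ with $t\in\K^\times$ does not change its $4$-torsion.

\begin{lemma}\label{lem:node}
After such a replacement, $A^+=\tilde A/u^\Z$ is a principally polarised abelian variety, and $w_{A^+/\K}=-w_{A/\K}$. Let $\tilde\cL\subset H^1(\K,\tilde A[2])$ be the preimage of the Kummer image of $A$. Then $\tilde\cL$ contains the kernel of $H^1(\K,\tilde A[2])\to H^1(\K,A^+[2])$, and maps onto the Kummer image of $A^+$.
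\end{lemma}

\begin{proof}
Pull $\tilde A$ back to the Raynaud uniformisation of $A$. This gives symmetric uniformisation data whose torus and lattice have rank one larger. The replacement changes one diagonal entry of the monodromy pairing by $\pm4v(t)$. For suitable $t$ the pairing is positive definite, and then the quotient is algebraic \cite{BL}. Over archimedean fields, use the imaginary part of the period matrix instead. The root number changes sign, because the Weil--Deligne representation gains the summand of a Tate curve, or in the archimedean case because the dimension rises by one.

By Hilbert's Theorem 90, $\tilde\cL$ is the Kummer image of $\tilde A$. The kernel in question is generated by the class of $u$, and $\tilde A(\K)\to A^+(\K)$ is onto.
\end{proof}

The same construction deals with the hypothesis on $Q$ in Theorem \ref{thm:local}.

\begin{proposition}\label{prop:noQ}
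Let $A_1,A_2/\K$ be any principally polarised abelian varieties with symplectically isomorphic $2$-torsion. One can choose $A_1^+,A_2^+$ that satisfy the hypotheses of Theorem \ref{thm:local}. They have the same product of root numbers and the same $d(\cL_1,\cL_2)$ as $A_1,A_2$.
\end{proposition}

\begin{proof}
Let $Q$ be any quadratic refinement on $V$, and write $\sigma Q-Q=\la c_0(\sigma),\cdot\ra$. Comparing Arf invariants gives $Q(c_0(\sigma))=0$. As in \eqref{eq:diag}, $x\cup x=c_0\cup x$ on $H^1(\K,V)$. Hence $c_0\in\cL_i^\perp=\cL_i$. Choose $P_i\in A_i(\K)$ with Kummer class $c_0$. Then $A_i^+[2]=\F_2\nu\oplus V\oplus\F_2\nu'$, where $\sigma$ fixes $\nu$ and acts by
\[
x\mapsto\sigma x+\la c_0(\sigma),\sigma x\ra\nu\quad(x\in V),\qquad\nu'\mapsto\nu'+c_0(\sigma)+z_i(\sigma)\nu .
\]
The difference $z_1-z_2$ is a quadratic character, which we remove by scaling $u_1$. The form $a\nu+x+b\nu'\mapsto a^2+ab+Q(x)$ is invariant. The last assertion follows from Lemma \ref{lem:node}.
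\end{proof}

\subsection{The error term is a Brauer class}
Theorem \ref{thm:green} is trivial for $n=1$, so let $n\ge2$. Let $\mathcal U$ be the scheme over $\Z[1/2]$ of monic polynomials $f$ of degree $n$ with $f(0)\Delta_f$ invertible.

\begin{proposition}\label{prop:brauer}
There is $\mathcal B\in\Br(\mathcal U)[2]$ such that $w_{J_1/\K}w_{J_2/\K}\lambda_{f,\K}=[\mathcal B(f)]$ for all $\K$ and all $f\in\mathcal U(\K)$.
\end{proposition}

\begin{proof}
For each root $\alpha$ put $P_\alpha=(\alpha,0)$. Let $\Pi$ be the permutation module over $\F_2$ on the roots, and let $\Pi_0$ be the submodule of even subsets. The divisors $P_\alpha-P_\beta$ on $C_1$ and on $C_2$ have the same pullback to $C$. Since $\deg\phi=2^{n-1}$, they identify $\ker\phi$ with $\Pi_0$. So $\coker\phi|_\K$ consists of the classes in $H^1(\K,\Pi_0)$ that map into the Kummer images of both $J_1$ and $J_2$.

Put $A_2=J_2$. If $n$ is odd, put $A_1=J_1$. Then $A_1[2]=A_2[2]=\Pi_0$, and half the size of a subset is an invariant quadratic refinement.

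If $n$ is even, let $\tilde J_1$ be the generalised Jacobian of $C_1$ with modulus $\infty_++\infty_-$. The local parameter $1/x$ gives every divisor of degree zero a class in $\tilde J_1$. Let $u$ be the class of $\infty_+-\infty_-$, and put $A_1=J_1^+$. The divisors of $x-\alpha$ and $y$ show that the classes $P_\alpha-\infty_-$ are halves of $u$, and that their sum is $-1\in\mathbb G_m$ modulo $u$. So they form a basis of $A_1[2]$. The classes $P_\alpha-\infty$ form a basis of $A_2[2]$. Thus $A_1[2]=A_2[2]=\Pi$. The Weil pairings agree, since $\Pi$ has only one non-degenerate alternating form invariant under the monodromy group $S_n$. The refinement that vanishes on the basis is invariant.

For odd $n$, the exponent in $\lambda_{f,\K}$ is $\dim H^0(\K,V)-\dim(\cL_1\cap\cL_2)$. For even $n$ it is one less, by Lemma \ref{lem:node} and the cohomology sequence of $0\to\Pi_0\to\Pi\to\F_2\to0$; in this case also $w_{A_1/\K}=-w_{J_1/\K}$. Moreover $|\cL_2|/|H^0(\K,V)|=|2|_\K^{-g}$, where $g=\dim J_2$. So in both cases Theorem \ref{thm:local} gives
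\[
w_{J_1/\K}w_{J_2/\K}\lambda_{f,\K}=(-1,-1)_\K^g\,[\cH]\,[c_1\cup c_2].
\]
The $4$-torsion modules come from local systems on $\mathcal U$. Hence $\cH$ and $c$ come from classes on $\mathcal U$. It remains to decompose $c$ over $\mathcal U$.

The scheme of pairs $(f,\theta)$ is open in the affine space with coordinates $\theta$ and $f/(x-\theta)$. Its Picard group is trivial, and its units are generated by $\theta$, $f'(\theta)$ and $\mathcal O(\mathcal U)^\times$. By Kummer theory these generate $H^1(\mathcal U,\Pi)$. For odd $n$ the module $\Pi_0$ is a direct summand of $\Pi$, and $H^1(\mathcal U,\Pi_0)$ is the quotient by $\mathcal O(\mathcal U)^\times$.

Modulo scalars, the Kummer maps are given by evaluating $x-\theta$ on divisors \cite{PSch}. So $\theta$ is, up to $\mathcal O(\mathcal U)^\times$, the Kummer class of the section $(0,0)-\infty$ of $J_2$, where $\infty$ is a point at infinity. For even $n$, scalars lie in $\cL_1$, since they come from $\mathbb G_m\subset\tilde J_1$.

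We claim that $f'(\theta)$ does not occur in $c$. Take $\K=\R$, and take $f$ with all roots positive. Neither $C_1$ nor $C_2$ has a real point between the two largest roots. So every class in $\cL_1+\cL_2$ has the same sign at these two roots. The same is true of $\theta$ and of scalars, but not of $f'(\theta)$. As $c\in\cL_1+\cL_2$, the claim follows.

Thus $c=c_1+c_2$ over $\mathcal U$, with $c_i$ specialising into $\cL_i$ at every local point. Take $\mathcal B=g\,(-1,-1)+\cH+c_1\cup c_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:green}}
The two trace forms are non-degenerate over $\mathcal U$, so $H_{f,\K}$ is also the evaluation of a class in $\Br(\mathcal U)[2]$. Let $\mathcal E$ be its difference from $\mathcal B$. We must show that $\mathcal E=0$.

Let $\K$ have odd residue characteristic and uniformiser $\varpi$, and let $f$ be integral. Then $\lambda_{f,\K}$ is $-1$ to the power of the $2$-adic valuation of the ratio of Tamagawa numbers $c_{J_1}c_{J_2}/c_{\Jac C}$; see \cite[Lemma 3.4]{DM}. If $f(0)\Delta_f$ is a unit, all terms are trivial. We check that $\mathcal E(f)=0$ also when $f(0)\Delta_f$ has valuation one.

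\emph{Case $f=(x-\varpi)f_1$.} Here $C_1$ has good reduction. The reductions of $C_2$ and $C$ are irreducible with one node, of thickness $2$ and $1$ respectively. So $\lambda_{f,\K}=-1$. Also $w_{J_2/\K}=-(\varpi,f_1(0))$, and hence $[\mathcal B(f)]=(\varpi,f_1(0))$. The three factors of $H_{f,\K}$ are $1$, $(\varpi,f_1(0)\Delta_{f_1})$ and $(\varpi,\Delta_{f_1})$, with the same product.

\emph{Case $f=((x-\alpha)^2-\varpi)f_1$.} For $n\ge3$ all three reductions are irreducible, with nodes of thickness one, so $\lambda_{f,\K}=1$. The root numbers are $-(\varpi,f_1(\alpha))$ and $-(\varpi,\alpha f_1(\alpha))$. For $n=2$ we have instead $w_{J_1/\K}=1$ and $c_{\Jac C}=2$. In both cases $[\mathcal B(f)]=(\varpi,\alpha)$. The three factors of $H_{f,\K}$ are
\[
(\varpi,2\Delta_{f_1}),\qquad(\varpi,-2\alpha f_1(0)\Delta_{f_1}),\qquad(\varpi,-f_1(0)),
\]
again with the same product.

Suppose that $\mathcal E$ had a non-trivial residue along $f(0)=0$ or along $\Delta_f=0$. By Chebotarev's theorem, this residue would be non-trivial at a Zariski dense set of closed points of that divisor. A transversal lift of a general such point would contradict the two cases above. By purity, $\mathcal E$ therefore comes from $\Br(\mathbb A^n_\Q)=\Br(\Q)$. It vanishes at every odd prime $\ell$, as one sees by lifting an irreducible polynomial over $\F_\ell$.

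Over $\R$, take $f$ with all roots negative. Then $H_{f,\R}=1$, $w_{J_1/\R}w_{J_2/\R}=(-1)^{n-1}$ and $\dim\ker\phi|_\R=n-1$. If $n$ is odd, $C(\R)$ is connected, and so is $\Jac C(\R)$. If $n$ is even, both have two components, and the pullback of $(0,0)-P_\alpha$ from $C_2$ has odd degree on each component of $C(\R)$. In either case $\phi$ is onto on real points, so $\mathcal E$ vanishes over $\R$.

By reciprocity, $\mathcal E$ is zero in $\Br(\Q)$. Since $\mathcal U$ is regular, its Brauer group injects into that of its function field. So $\mathcal E=0$, which proves the first assertion.

It remains to prove \eqref{eq:sturm}. Write $P_{i-1}=q_iP_i-P_{i+1}$ with $q_i$ linear and $P_{n+1}=0$. Let $M(x)=xM_1+M_0$ be the symmetric tridiagonal matrix with diagonal $q_1,\dots,q_n$ and adjacent entries $-1$. Put $v=(P_1,\dots,P_n)^t$, so that $M(x)v(x)=(f(x),0,\dots,0)^t$. For a root $\alpha$ this gives
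\[
M_0v(\alpha)=-\alpha M_1v(\alpha),\qquad v(\alpha)^tM_1v(x)=f'(\alpha)f(x)/(x-\alpha).
\]
So the vectors $v(\alpha)/f'(\alpha)$ are orthonormal for $M_1$. By Galois descent, $M_1\cong\Tr\la1\ra$ and $M_0\cong\Tr\la-\theta\ra$.

Put $p_i=P_i(0)$. The matrix $M_1$ is diagonal with entries $l_{i-1}/l_i$, and the trailing principal minors of $M_0$ are the $p_i/p_n$. Hence
\[
\Tr\la1\ra\cong\la l_0l_1,\dots,l_{n-1}l_n\ra,\qquad\Tr\la-\theta\ra\cong\la p_0p_1,\dots,p_{n-1}p_n\ra .
\]
For any non-zero $a_0,\dots,a_n$, bilinearity gives
\[
h\la a_0a_1,\dots,a_{n-1}a_n\ra=(a_0,a_0a_n)\prod_{i=0}^{n-1}(a_i,-a_{i+1})=(-a_0,a_n)\prod_{i=0}^{n-1}(-a_i,a_{i+1}).
\]
Use the first expression for the $l_i$ and the second for the $p_i$. Since $l_0=1$, and $p_n=l_n$ equals $\Delta_f$ modulo squares, we obtain \eqref{eq:sturm}. \qed

\section{Global results}\label{s:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
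By \cite[Theorem A.3]{GM}, $(-1)^{\rk_2(J_1\times J_2/K)}=\prod_v\lambda_{f,K_v}$. So the second assertion follows from Theorem \ref{thm:green} and Hilbert reciprocity.

For the first, we have $\prod_v[\cH]_v=1$. It is therefore enough to show that the product of the local terms $\lambda(A_1,A_2)$ is $(-1)^{\rk_2(A_1\times A_2/K)}$. Consider the group of pairs $(x,a)\in T_2A_i\times\Z_2(1)$ with $a\equiv Q(x)\pmod 2$, under the law
\[
(x,a)(y,b)=(x+y,\,a+b+\la x,y\ra).
\]
Its quotient by $2T_2A_i\times4\Z_2(1)$ is a central extension of $V$ by $\F_2$. Let $q_i:H^1(\cdot,V)\to H^2(\cdot,\F_2)$ be the connecting map. By \eqref{eq:z}, over a local field $q_i$ is induced by $B'(u,u)/2$ at $\rho_i$. So $\cL_i$ is Lagrangian for $q_i$, and $\cL_0=(\cL_1\cap c^\perp)+\F_2c$ is Lagrangian for both forms.

For a large finite set of places $\Sigma$, the image of $H^1(G_{K,\Sigma},V)$ in $\bigoplus_{v\in\Sigma}H^1(K_v,V)$ is Lagrangian for both forms, by reciprocity and Poitou--Tate duality. Hence the Selmer groups defined by $\cL_i$ and $\cL_0$ differ in dimension by $\sum_vd(\cL_i,\cL_0)$ modulo $2$. By \eqref{eq:three},
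\[
(-1)^{\dim\mathrm{Sel}_2(A_1/K)+\dim\mathrm{Sel}_2(A_2/K)}=\prod_v\lambda(A_1,A_2)_v .
\]
Symmetric line bundles in the class of a principal polarisation correspond bijectively to quadratic refinements. So both polarisations come from line bundles over $K$, and the Cassels--Tate pairings are alternating \cite{PSt}. Therefore $\dim\mathrm{Sel}_2(A_i/K)\equiv\rk_2(A_i/K)+\dim H^0(K,V)\pmod2$, and the theorem follows.
\end{proof}

\end{document}
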